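\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}\newcommand{\bbQ}{\mathbb Q}
\newcommand{\tP}{\widetilde{\mathbb P}}\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\N}{\mathbb N}\newcommand{\bbZ}{\mathbb Z}\newcommand{\bP}{\mathbf P}
\newcommand{\tf}{\mathtt F}\newcommand{\ind}{\mathsf 1}
\newcommand{\hgo}{\hat\omega}\newcommand{\bgo}{\bar\omega}
\newcommand{\btau}{\boldsymbol\tau}\newcommand{\bn}{\boldsymbol n}
\newcommand{\bi}{\boldsymbol i}\newcommand{\ba}{\boldsymbol a}\newcommand{\bb}{\boldsymbol b}
\newcommand{\bp}{\boldsymbol p}\newcommand{\bq}{\boldsymbol q}\newcommand{\bv}{\boldsymbol v}
\newcommand{\bzero}{\boldsymbol 0}\newcommand{\bone}{\boldsymbol 1}
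\newcommand{\cG}{\mathcal G}\newcommand{\cC}{\mathcal C}\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ent}{Ent}

\title[No condensation in the disordered gPS model]{Disorder destroys the condensation transition\\ of the generalized Poland--Scheraga model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the generalized Poland--Scheraga model of DNA, the two strands may have different lengths. With homogeneous interactions, the bound phase absorbs only a limited excess of bases, and the rest collects in one macroscopic loop. We prove that this condensation transition does not survive disorder. For every loop exponent $\alpha>0$, however weak the disorder, and throughout the localized phase, the quenched free energy is strictly increasing in the length of each strand, and the largest loop has size $n^{o(1)}$. This holds for an i.i.d.\ field and for any interaction between two independent random strands that depends on both, under an exponential moment assumption. For complementary strands with a bounded interaction, we prove that the free energy exists and determine its dependence on the ratio of the lengths.
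\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Poland--Scheraga model \cite{PS70} describes a DNA molecule as a succession of bound pairs and symmetric loops. Its generalized version (gPS), proposed in \cite{GO04,NG06}, allows asymmetric loops and strands of unequal lengths. Giacomin and Khatib \cite{GK17} solved the homogeneous gPS model and showed that denaturation is not its only phase transition. There is also a \emph{condensation} transition inside the bound phase, beyond which the longer strand forms a macroscopic loop \cite{BGK18}.

Two disordered versions have been studied. Berger, Giacomin and Khatib \cite{BGK} take i.i.d.\ binding energies. Legrand \cite{Leg} attaches a random charge to each base and lets the energy of a pair depend on its two charges; see also \cite{BL24}. These works concern denaturation. The fate of condensation is left open in \cite[Section~2.3, question~(v)]{Leg}, and Giacomin and Zamparo \cite{GZ25} describe the problem as widely open.

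We answer this question for both kinds of disorder. We also treat the existence of the free energy for complementary strands, which is part of question~(vi) in \cite{Leg}.

\smallskip\noindent
{\it Some notation.} Bold letters are points $\bn=(\bn^{(1)},\bn^{(2)})$ of $\bbZ^2$, and $\|\bn\|$ is the $\ell^1$ norm. We write $\ba\prec\bb$ if both coordinates of $\bb-\ba$ are positive. A position on the first strand is called a \emph{row}, and a position on the second strand a \emph{column}. The \emph{box $\bn$} is $\{1,\dots,\bn^{(1)}\}\times\{1,\dots,\bn^{(2)}\}$.

\subsection{The generalized Poland--Scheraga model}
Let $K(n)=L(n)n^{-(2+\alpha)}$, where $\alpha>0$, $L$ is positive and slowly varying, and $\sum_{a,b\ge1}K(a+b)=1$. By Potter's bounds \cite[Thm.~1.5.6]{BGT}, there is a constant $C$ such that
\begin{equation}\label{eq:K}
K(a')\ge(2+d)^{-C}K(a)\qquad\text{whenever }d\ge0,\ a,a'\ge2,\ a'\le a+d .
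\end{equation}

Let $(\hgo_i)$, $(\bgo_j)$ and $(\xi_{(i,j)})$ be three independent i.i.d.\ families of real random variables, with joint law $\bbP$. For a measurable function $f$, set
\begin{equation}\label{eq:field}
\omega_{(i,j)}:=f(\hgo_i,\bgo_j,\xi_{(i,j)}).
\end{equation}
The model of \cite{BGK} is the case where $f$ depends only on its third argument. The model of \cite{Leg} is the case where it depends only on the first two. We assume that $\bbE e^{c|\omega_{\bone}|}<\infty$ for some $c>0$, and we let $\beta_0\in(0,\infty]$ be such that $\lambda(\beta):=\log\bbE e^{\beta\omega_{\bone}}$ is finite on $[0,\beta_0)$.

For $\beta\in[0,\beta_0)$ and $h\in\mathbb R$, put $\eta_{\bi}:=\beta\omega_{\bi}-\lambda(\beta)+h$ and
\begin{equation}\label{eq:Z}
Z_{\ba,\bb}:=\sum_{l\ge1}\ \sum_{\ba=\bi_0\prec\dots\prec\bi_l=\bb}\ \prod_{r=1}^lK(\|\bi_r-\bi_{r-1}\|)\,e^{\eta_{\bi_r}},\qquad Z_{\ba,\ba}:=1,\qquad Z_{\bn}:=Z_{\bzero,\bn}.
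\end{equation}
The \emph{polymer measure} $\bP^\omega_{\bn}$ gives each path $\btau=\{\bi_0,\dots,\bi_l\}$ from $\bzero$ to $\bn$ a probability proportional to its term in \eqref{eq:Z}. The points of $\btau$ are the bound pairs, and its jumps are the \emph{loops}. The \emph{environment} of a box consists of the variables $\hgo$, $\bgo$, $\xi$ attached to its rows, columns and sites. Boxes with no common row or column have independent environments.

\subsection{The free energy}
The function $z(\bn):=\bbE\log Z_{\bn}$ is superadditive. By ending a path with a single jump, we also get
\begin{equation}\label{eq:pad}
z(\bn')\ge z(\bn)-C\log\|\bn'-\bn\|\qquad\text{for }\bn\prec\bn'.
\end{equation}
As in \cite[Thm.~1.1]{BGK} and \cite[Prop.~1.1]{Leg}, it follows that the \emph{free energy}
\[
\tf_\gamma=\tf_\gamma(\beta,h):=\lim_{n\to\infty}\tfrac1n\,z(n,m(n)),\qquad m(n)/n\to\gamma\in(0,\infty),
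\]
exists. It is also the almost sure limit of $\frac1n\log Z_{(n,m(n))}$, by Lemma~\ref{lem:conc} below. Set $g(a,b):=a\tf_{b/a}$, with $g=0$ on the axes. This function is homogeneous and superadditive, hence concave. It is non-decreasing in each variable, and
\begin{equation}\label{eq:g}
z(\bn)\le g(\bn),\qquad 0\le g(a,b)\le h_+\min(a,b),
\end{equation}
the last bound being Jensen's inequality. The \emph{localized phase} is $h>h_c(\beta):=\inf\{h:\tf_\gamma(\beta,h)>0\}$, and $h_c(\beta)$ does not depend on $\gamma$.

\subsection{The homogeneous and half-annealed models}
When $\beta=0$ and $h>0$, there is $\gamma_c(h)\in(1,\infty)$ such that $\gamma\mapsto\tf_\gamma(0,h)$ increases up to $\gamma_c(h)$ and is \emph{constant} afterwards \cite{GK17}. For $\gamma>\gamma_c(h)$, a single loop contains about $(\gamma-\gamma_c(h))n$ bases \cite{BGK18}. The condensation transition occurs when $\gamma_c(h)$ crosses $\gamma$.

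We also need the model averaged over everything but the first strand. Write $\bar\bbE:=\bbE[\,\cdot\,|\hgo]$, $V_i:=\log\bar\bbE e^{\eta_{(i,1)}}$ and $\bar K(a):=\sum_{b\ge1}K(a+b)$. Let
\begin{equation}\label{eq:barZ}
\bar Z_{a,b}:=\sum_{l\ge1}\ \sum_{a=t_0<\dots<t_l=b}\ \prod_{r=1}^l\bar K(t_r-t_{r-1})e^{V_{t_r}},\qquad \bar Z_{a,a}:=1,
\end{equation}
so that $\bar Z_{0,n}=\sum_m\bar\bbE Z_{(n,m)}$. This is a one-dimensional pinning model with i.i.d.\ disorder, and $\bbE e^{c|V_1|}<\infty$ for some $c>0$. By Kingman's theorem, $\bar\tf:=\lim\frac1n\log\bar Z_{0,n}$ exists almost surely and in $L^1$. Jensen's inequality gives $\tf_\gamma\le\bar\tf$.

\section{Presentation of the results: the question of condensation}

We say that the disorder \emph{involves the second strand} if $\omega_{\bone}$ is not almost surely a function of $\hgo_1$ alone. Involving the first strand is defined symmetrically. Both properties hold for every non-constant i.i.d.\ field, and for the field $\hgo_i\bgo_j$ of \cite{Leg} with non-constant charges.

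\subsection{Main results I: absence of condensation}

\begin{theorem}\label{thm:main}
Let $\beta\in(0,\beta_0)$ and $h>h_c(\beta)$. If the disorder involves the second strand, then $\gamma\mapsto\tf_\gamma(\beta,h)$ is strictly increasing on $(0,\infty)$. Otherwise it is constant for large $\gamma$.
\end{theorem}

The next result describes the paths. It excludes loops of any polynomial size, as well as stretches of polynomial size in which one strand is much longer than the other.

\begin{theorem}\label{thm:loops}
Let $\beta\in(0,\beta_0)$ and $h>h_c(\beta)$, and suppose that the disorder involves both strands. Let $\bn=(n,m(n))$ with $m(n)/n\to\gamma\in(0,\infty)$, and let $\eps\in(0,1)$. There is $\Gamma<\infty$ such that, $\bbP$-a.s.\ for all large $n$, the following hold with $\bP^\omega_{\bn}$-probability at least $1-\exp(-n^{\eps/2})$:
\begin{enumerate}
\item[(i)] every loop contains at most $n^\eps$ bases;
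\item[(ii)] if $\bp\prec\bq$ are in $\btau$ and $\|\bq-\bp\|\ge n^\eps$, then the ratio of the coordinates of $\bq-\bp$ lies in $[1/\Gamma,\Gamma]$.
\end{enumerate}
\end{theorem}

One step of the proof is a strong disorder statement, which holds conditionally on the first strand.

\begin{theorem}\label{thm:strong}
Let $\beta\in(0,\beta_0)$. If the disorder involves the second strand and $\bar\tf>0$, then $\tf_\gamma<\bar\tf$ for every $\gamma$.
\end{theorem}

\subsection{Main results II: complementary strands}
Now let $\omega_{(i,j)}:=f(\hgo_i,\hgo_j)$ with $f$ bounded, so that both strands are read from one sequence. Denote the partition function by $Z^\circ_{\bn}$. We keep $\lambda$, $z$, $g$ and $\tf_\gamma$ for the model with the same $f$ and two independent copies of $\hgo$. Set $\tf_\infty:=\sup_\gamma\tf_\gamma$.

\begin{theorem}\label{thm:comp}
If $m(n)/n\to\gamma\ge1$, then $\frac1n\log Z^\circ_{(n,m(n))}$ converges almost surely and in $L^1$ to a constant $\tf^\circ_\gamma$, and
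\begin{equation}\label{eq:comp}
\tf^\circ_\gamma=\max_{0\le t\le1}\big\{t\,\tf^\circ_1+g(1-t,\gamma-t)\big\}.
\end{equation}
If $\tf_1^\circ\ge\tf_\infty$, then $\tf^\circ_\gamma$ is constant on $[1,\infty)$. If $\tf_1^\circ<\tf_\infty$, $\beta>0$, and the disorder of the independent model involves the second strand, then $\tf^\circ_\gamma$ is strictly increasing on $[1,\infty)$.
\end{theorem}

Thus complementarity can restore a plateau, but only one that starts at $\gamma=1$.

\subsection{Some comments on the results and the techniques of the proofs}

\subsubsection*{Comparison with the existing literature}
Weak disorder is irrelevant for denaturation when $\alpha<1/2$ \cite{Leg}, and when $\alpha<1$ for an i.i.d.\ field \cite{BGK}. By Theorem~\ref{thm:main}, it suppresses condensation even in these regimes.

The effect of disorder on condensation was examined heuristically and numerically in \cite{NG06}. The closest rigorous results are one-dimensional. Giacomin and Havret \cite{GH20} showed that disorder removes the macroscopic gap in pinning models with a constraint on the number of contacts. On this basis, \cite{Leg} suggests that the same happens in the gPS model. Giacomin and Zamparo \cite{GZ25} improved the one-dimensional bound on the largest gap to $O(\log n)$, using a quenched local limit theorem. No such tool is available here, since the localized gPS model is a directed polymer in dimension $1+1$.

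\subsubsection*{About the proof}
If $\tf_\gamma$ had a plateau, the polymer could skip parts of the second strand at a logarithmic price and target favorable stretches. This rare-stretch strategy \cite{GT06} gives a contradiction provided that some change of the law of the environment has an energy gain much larger than its entropy cost. The usual changes of measure do not provide this. Tilting an i.i.d.\ field alters $n^2$ variables. For symmetric $\pm1$ charges, the first-order effect of biasing the second strand vanishes.

We construct the change of measure by self-improvement (Proposition~\ref{prop:plant}). We insert rare favorable boxes at random places along a sampled path. Since the boxes are rare, their positions can be read from the new environment, so the entropy of the positions is subtracted from the cost. Forcing the path through the boxes lowers the gain by at most the same amount. Any ratio of cost to gain below $1$ is therefore improved, and Theorem~\ref{thm:strong} supplies a first such ratio.

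Counting insertions of a rare pattern goes back to Kesten \cite{Kes63}, and rare favorable regions along a path are also used in \cite{JL24}. Theorem~\ref{thm:strong} is an analogue of the results of \cite{CV06,Lac10} on directed polymers, and the first test in Lemma~\ref{lem:test} follows the idea of \cite{Lac10}. Jeong and Pernice \cite{JP26} prove strict free energy bounds of a similar kind for a model built on two random strings. Section~\ref{sec:cg} follows the method of Alexander \cite{Alex97}. The loss of memory in Lemma~\ref{lem:1d} is of the type proved in \cite{GT06b}; we include a short proof of the version we need.

\subsubsection*{Open questions}
We expect the largest loop to be of order $\log n$, but we only prove the bound $n^{o(1)}$. We also do not prove that the free energy is smooth in the localized phase.

\subsection{Notation and organisation of the paper}
The constants $c,C>0$ may change from line to line and depend on $K$, $\bbP$, $f$, $\beta$, $h$. We write $H(\,\cdot\,|\bbP)$ for relative entropy, and $\Ent(X|Y)$ for the conditional Shannon entropy of a discrete variable $X$.

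Section~\ref{sec:cg} contains coarse-graining estimates. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:strong}, which is proved in Section~\ref{sec:strong} with the help of Appendix~\ref{app}. Theorems~\ref{thm:loops} and~\ref{thm:comp} are proved in Sections~\ref{sec:loops} and~\ref{sec:comp}.

\section{Coarse-graining estimates}\label{sec:cg}

In this section $\Gamma\ge1$ is fixed, and constants may depend on it.

Let $\eta^T$ be $\eta$ truncated to $[-T,T]$. Let $\Delta_T(\bn)$ be the maximum of $\sum|\eta_{\bi}-\eta^T_{\bi}|$ over all $\prec$-increasing chains in the box $\bn$. There are $\binom{\bn^{(1)}}l\binom{\bn^{(2)}}l$ chains with $l$ points, and the variables along a chain are independent. For small $c$, put $\delta:=\bbE[e^{c(|\eta_{\bone}|-T)};|\eta_{\bone}|>T]\le Ce^{-cT}$. Then
\[
\bbE e^{c\Delta_T(\bn)}\le\sum_{l\ge0}\frac{(\delta\,\bn^{(1)}\bn^{(2)})^l}{(l!)^2}\le e^{\sqrt\delta\,\|\bn\|},
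\]
and therefore
\begin{equation}\label{eq:trunc}
\bbE\Delta_T(\bn)\le C\|\bn\|e^{-cT}.
\end{equation}
After truncation, $\log Z_{\bn}$ changes by at most $2T$ if we modify one variable $\bgo_j$, or one variable $\hgo_i$ together with all the $\xi_{(i,j)}$ in its row. By the bounded differences inequality \cite{McD}, it is then sub-Gaussian with variance proxy $T^2\|\bn\|$.

\begin{lemma}\label{lem:conc}
Almost surely, for all large $n$, we have $|\eta_{\bi}|\le(\log n)^2$ in the box $(n,\lfloor\Gamma n\rfloor)$, and
\[
|\log Z_{\ba,\bb}-z(\bb-\ba)|\le2\|\bb-\ba\|^{1/2}(\log n)^3\qquad\text{for all }\ba\prec\bb\text{ in }[0,n]\times[0,\Gamma n].
\]
\end{lemma}

\begin{proof}
Take $T=(\log n)^2$. By \eqref{eq:trunc}, truncation changes the means by $o(1)$. Each of the $O(n^4)$ inequalities thus fails with probability at most $Ce^{-c(\log n)^2}$, and we apply the Borel--Cantelli lemma.
\end{proof}

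Fix $k\ge2$, and call the rows in $((j-1)k,jk]$ \emph{strip $j$}. The \emph{skeleton} of a path is $(\bp_j)_{0\le j\le J}$, where $\bp_j$ is its last point with row at most $jk$. Strip $j$ is \emph{empty} if $\bp_j=\bp_{j-1}$. In that case we set $Z^{(j)}:=1$ and $\bv_j:=\bzero$. Otherwise, $Z^{(j)}$ is the total weight of the paths from $\bp_{j-1}$ to $\bp_j$ whose points, except the first, lie in strip $j$, and
\[
\bv_j:=\bp_j-\big((j-1)k,\,\bp_{j-1}^{(2)}\big).
\]
The paths to $(Jk,m)$ with a given skeleton have total weight $\prod_jZ^{(j)}$. By \eqref{eq:K},
\begin{equation}\label{eq:piece}
Z^{(j)}\le C\,Z_{\bp_j-\bv_j,\bp_j}.
\end{equation}
If $m\le\Gamma Jk$, the number of skeletons with $\bp_J^{(2)}\le m$ is at most $k^J\binom{m+J}J\le k^{CJ}$.

\begin{lemma}\label{lem:skel}
For $m\le\Gamma Jk$, the maximum being over these skeletons,
\[
\bbE\max\sum_{j=1}^J\big(\log Z^{(j)}-z(\bv_j)\big)\le CJk^{2/3}.
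\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:piece}, and truncate at $T=C'\log k$ with $C'$ large. By \eqref{eq:trunc}, the total error has mean at most $CJ$. For each skeleton we are left with a centered sub-Gaussian variable with variance proxy $T^2(Jk+m)$. The maximum of $k^{CJ}$ such variables has mean at most $CJ\sqrt k(\log k)^{3/2}$.
\end{proof}

\begin{lemma}\label{lem:rate}
For $1\le m\le\Gamma N$, we have $z(N,m)\ge g(N,m)-CN^{5/6}$.
\end{lemma}

\begin{proof}
Assume $N\ge4$, and put $\gamma=m/N$ and $k=\lfloor\sqrt N\rfloor$. Summing over skeletons and using Lemma~\ref{lem:skel}, we get
\[
z(Jk,\lfloor\gamma Jk\rfloor)\le\max\sum_jz(\bv_j)+CJk^{2/3}.
\]
Take $J$ large, and consider the empirical law of the $\bv_j$ in a maximizing skeleton. It is a finitely supported law on vectors $\bv$ with $\bv^{(1)}\le k$. Under it, $\bv^{(2)}$ has mean at most $\gamma k$, and $z(\bv)$ has mean at least $k\tf_\gamma-Ck^{2/3}$. A linear function of a probability vector, subject to one linear inequality, has a maximizer with at most two atoms. So we may assume that the law is $t\delta_{\bv}+(1-t)\delta_{\bv'}$.

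Let $l=\lfloor N/k\rfloor-1$ and $\bb=\lfloor tl\rfloor\bv+\lfloor(1-t)l\rfloor\bv'$. Then $\bb\prec(N,m)$. Superadditivity and \eqref{eq:g} give $z(\bb)\ge l(k\tf_\gamma-Ck^{2/3})-Ck$. We conclude with \eqref{eq:pad}.
\end{proof}

\section{Absence of condensation: the free energy}\label{sec:main}

Regular variation gives $\sum_bbK(a+b)\le\frac12C_0\,a\bar K(a)$ for some $C_0$ and all $a$. By Markov's inequality, $\sum_{m\le C_0n}\bar\bbE Z_{(n,m)}\ge\frac12\bar Z_{0,n}$. Adding a last jump, we obtain
\begin{equation}\label{eq:half}
\bbE\log\bar\bbE Z_{(n+1,\lfloor C_0n\rfloor+1)}\ge n\bar\tf-o(n).
\end{equation}
If the disorder does not involve the second strand, then $Z_{\bn}=\bar\bbE Z_{\bn}$, so $\tf_\gamma=\bar\tf$ for $\gamma\ge C_0$. This is the second assertion of Theorem~\ref{thm:main}.

For the first assertion, suppose that the disorder involves the second strand and that $\tf_\gamma$ is not strictly increasing. Since it is concave and non-decreasing, there are $\gamma_0$ and $\varphi>0$ such that
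\begin{equation}\label{eq:flat}
\tf_\gamma=\varphi\quad\text{for }\gamma\ge\gamma_0,\qquad\text{and}\qquad z(n,m)\le\varphi n\quad\text{for all }n,m.
\end{equation}
We assume \eqref{eq:flat} in the rest of this section and derive a contradiction.

\subsection{Gain and cost}
A \emph{tilt} is a law $\bbQ$ for the environment of some box $(n_0,m_0)$, under which $\hgo$ has its original law, and such that $H(\bbQ|\bbP)<\infty$. Its \emph{cost} and \emph{gain} are
\[
\cC:=H(\bbQ|\bbP),\qquad\cG:=\bbE_{\bbQ}\log Z_{(n_0,m_0)}-\varphi n_0 .
\]
The gain is finite because $|\log Z_{(n_0,m_0)}|$ has an exponential moment under $\bbP$. By \eqref{eq:flat}, $\cG>0$ implies $\cC>0$. Define
\[
\theta:=\inf\{\cC/\cG:\ \bbQ\text{ is a tilt with }\cG>0\}.
\]

\begin{proposition}\label{prop:start}
We have $\theta<1$.
\end{proposition}

\begin{proposition}\label{prop:rare}
We have $\theta>0$.
\end{proposition}

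\begin{proposition}\label{prop:plant}
If a tilt satisfies $0<\cC<\cG$, then $\theta\le99\,\cC/(100\,\cG-\cC)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the first two propositions, $0<\theta<1$. Letting $\cC/\cG\to\theta$ in the third gives $\theta\le99\theta/(100-\theta)$. Hence $\theta\ge1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Theorem~\ref{thm:strong} gives $\varphi<\bar\tf$. By \eqref{eq:half}, there is a box $(n_0,m_0)$ whose partition function $Z$ satisfies $\bbE\log\bar\bbE Z>\varphi n_0$. Let $\bbQ$ have density $Z/\bar\bbE Z$. It preserves the law of $\hgo$. Its cost is finite, since for small $\eps>0$ Jensen's inequality gives
\[
\eps\,\cC\le\bbE\log\bar\bbE\big[(Z/\bar\bbE Z)^{1+\eps}\big]\le\log\bbE Z^{1+\eps}-(1+\eps)\bbE\log Z<\infty .
\]
Finally, $\cG-\cC=\bbE\log\bar\bbE Z-\varphi n_0>0$.
\end{proof}

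For the other two propositions, fix a tilt with $\cG>0$. Let $r\to\infty$, and put $k:=rn_0$ and $k':=rm_0$. The box $(k,k')$ contains $r$ translates of the box $(n_0,m_0)$ along its diagonal. Let $q$ be the product of the densities $\mathrm d\bbQ/\mathrm d\bbP$ over these translates, and let $\bbQ_r:=q\bbP$. This is a tilt with cost $r\cC$ and gain at least $r\cG$. Set
\[
\cA_r:=\big\{\tfrac12r\cC\le\log q\le\tfrac32r\cC,\ \ \log Z_{(k,k')}\ge\varphi k+\tfrac12r\cG\big\}.
\]
Superadditivity, the law of large numbers and Markov's inequality give
\begin{equation}\label{eq:Ar}
\bbQ_r(\cA_r)\to1,\qquad\bbP(\cA_r)\le e^{-r\cC/2}.
\end{equation}

\subsection{Rare-stretch strategy: proof of Proposition~\ref{prop:rare}}
With probability tending to $1$, the first strand satisfies $\bbQ_r(\cA_r|\hgo)\ge\frac12$. It then satisfies $\bbP(\cA_r|\hgo)\ge\frac12e^{-3r\cC/2}$.

Place $R=\lceil e^{2r\cC}\rceil$ translates of the box $(k,k')$ side by side in the first $k$ rows, and call their partition functions $Z_1,\dots,Z_R$. Their environments are i.i.d.\ given $\hgo$. Hence, with probability tending to $1$, one of them belongs to $\cA_r$. We also have $\log Z_1\ge\log K(k+k')+\eta_{(k,k')}$, so
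\[
\bbE\max_l\log Z_l\ge\varphi k+\tfrac12r\cG-o(r).
\]
Consider the paths that jump into the best box, cross it, and end with one jump. By \eqref{eq:K} and \eqref{eq:flat},
\[
\varphi(k+1)\ge z(k+1,Rk'+1)\ge\varphi k+\tfrac12r\cG-C\log R-o(r),
\]
where $C$ depends only on $K$. Thus $\cG\le4C\cC$ for every tilt with positive gain. \qed

\subsection{Improving a tilt: proof of Proposition~\ref{prop:plant}}
Set
\[
J:=\lfloor e^{r\cC/10}\rfloor,\qquad N:=Jk,\qquad m:=\lceil\gamma_0N\rceil,\qquad M:=\lfloor N^{9/10}\rfloor,
\]
and
\[
U:=M\log(N/M)=Mr\big(\cC/100+o(1)\big).
\]
Note that $r$, $k$, $k'$ and $\log N$ are all of the same order. We construct a tilt whose gain and cost satisfy
\begin{equation}\label{eq:goal}
\cG'\ge Mr\cG-U-o(U),\qquad\cC'\le Mr\cC-U+o(U).
\end{equation}
The proposition follows by letting $r\to\infty$ in $\theta\le\cC'/\cG'$.

\medskip\noindent\emph{Step 1: construction.}
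Sample the environment of the box $(N,m)$ from $\bbP$, and denote it by $\omega$. Sample $\btau$ from $\bP^\omega_{(N,m)}$, and let $(\bp_j)_{j\le J}$ be its skeleton. Independently, choose a uniform subset $S$ of $\{1,\dots,J-1\}$ with $M$ elements.

For each $j\in S$, insert a group of $k'$ new columns right after the original column $c_j:=\bp_{j-1}^{(2)}$. Groups inserted at the same place are ordered by $j$. Let $B_j$ be the box formed by strip $j$ and its group of columns. Given $(\omega,\btau,S)$, sample the groups independently, with density $q(B_j)$ with respect to their usual law. This is a probability density because $\bar\bbE q=1$.

We obtain an environment $\omega'$ in the box $(N,m+Mk')$, with partition function $Z'$. The first strand is unchanged, and the new tilt is the law of $\omega'$. Since $S$ is independent of $\omega$, the environment of each $B_j$ has law $\bbQ_r$ given $S$.

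\medskip\noindent\emph{Step 2: the path near the chosen strips.}
By Lemma~\ref{lem:skel}, \eqref{eq:flat} and the independence of $S$,
\begin{equation}\label{eq:old}
\bbE\sum_{j\in S}\log Z^{(j)}\le M(\varphi k+Ck^{2/3})=M\varphi k+o(U).
\end{equation}
Next, $z(N,m)$ is equal to $\bbE\sum_{j\le J}\log Z^{(j)}$ plus the conditional entropy of the skeleton given $\omega$. This entropy is at most $CJ\log k$. Lemmas~\ref{lem:skel} and~\ref{lem:rate} therefore give
\[
\varphi N-CN^{5/6}\le\varphi k\,\bbE\#\{\text{non-empty strips}\}+CJk^{2/3}.
\]
As $\varphi>0$, the expected number of empty strips is $o(J)$.

Put $s_j:=(j-1)k-\bp^{(1)}_{j-1}$ and $t_j:=\bp_j^{(2)}-\bp_{j-1}^{(2)}$. We have $s_j\le k$ unless strip $j-1$ is empty, and $s_j\le N$ always. Moreover $\sum_jt_j=m$. By concavity of the logarithm,
\begin{equation}\label{eq:small}
\bbE\sum_{j\in S}\log(2+s_j+t_j)\le M\big(C\log k+o(\log N)\big)=o(U).
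\end{equation}
A vector $(X_l)$ of non-negative integers has entropy at most $2\sum_l\bbE\log(2+X_l)$, because $\sum_{x\ge0}(2+x)^{-2}\le1$. Hence the list of the $M$ pairs $(s_j,t_j)$, $j\in S$, has entropy $o(U)$.

\medskip\noindent\emph{Step 3: the gain.}
Let $\Pi:=(\bp_{j-1},\bp_j)_{j\in S}$, and let $\mathbf c$ be the non-decreasing list of the $M$ numbers $c_j$, $j\in S$. Given $S$, we recover $\Pi$ from $\mathbf c$, the pairs $(s_j,t_j)$, and the rows of the $\bp_j$ in the non-empty chosen strips. Therefore
\begin{equation}\label{eq:entPi}
\Ent(\Pi|S,\omega)\le\log\binom{m+M}M+M\log k+o(U)=U+o(U).
\end{equation}
Cutting a path at the points of $\Pi$ gives
\[
Z_{(N,m)}\,\bP^\omega_{(N,m)}(\Pi)=Z^{\mathrm{out}}\prod_{j\in S}Z^{(j)}.
\]
Here $\bP^\omega_{(N,m)}(\Pi)$ is the probability of the observed value of $\Pi$ for fixed $S$, and $Z^{\mathrm{out}}$ is the total weight of the \emph{outer} pieces, which lie before, between and after the chosen strips. Some outer pieces may be trivial. The last one is not, since $J\notin S$.

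In $\omega'$, keep the outer pieces, and replace the piece in each strip $j\in S$ by a path in $B_j$ ending at the upper corner of $B_j$. Distinct choices give distinct paths. Only the first jump of each piece is modified.
\begin{itemize}
\item The first jump of the outer piece after $B_j$ is lengthened by at most $t_j$.
\item The first jump into $B_j$ is lengthened by at most $s_j+t_{j^-}$, compared with a jump from the lower corner of $B_j$. Here $j^-$ is the previous element of $S$, if any. The term $t_{j^-}$ is needed only when the outer piece between them is trivial.
\end{itemize}
By \eqref{eq:K},
\[
Z'\ge Z^{\mathrm{out}}\prod_{j\in S}Z(B_j)\,(2+s_j+t_j)^{-C},
\]
where $Z(B_j)$ is the partition function of $B_j$. Take logarithms and expectations, and use \eqref{eq:old}--\eqref{eq:entPi}:
\[
\bbE\log Z'\ge z(N,m)-U-M\varphi k+M(\varphi k+r\cG)-o(U).
\]
Since $z(N,m)\ge\varphi N-CN^{5/6}=\varphi N-o(U)$, this is the first bound in \eqref{eq:goal}.

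\medskip\noindent\emph{Step 4: the cost.}
For fixed $\mathbf c$, the map from $\omega$ and the new columns to $\omega'$ is a relabeling of coordinates, so it preserves the reference product law. Thus the density of $(\omega',\mathbf c)$, with respect to the product of $\bbP$ and the counting measure, has two factors. One is the probability of $\mathbf c$ given $\omega$. The other is the density of the new columns given $(\omega,\mathbf c)$, which is a mixture over $S$ of the densities $\prod_{j\in S}q(B_j)$. By convexity of relative entropy, the logarithm of the second factor has mean at most $Mr\cC$. The chain rule gives
\begin{equation}\label{eq:chain}
\cC'\le Mr\cC-\Ent(\mathbf c|\omega)+\Ent(\mathbf c|\omega').
\end{equation}

A path has at most one point in each column. Hence $S$ is determined by $\btau$, $\mathbf c$ and the list of the $s_j$. By Step 2,
\begin{equation}\label{eq:ent1}
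\Ent(\mathbf c|\omega)\ge\Ent(\mathbf c|\omega,\btau)\ge\log\binom{J-1}M-o(U)=U-o(U).
\end{equation}

It remains to show that $\mathbf c$ can almost be read from $\omega'$. Call a column of $\omega'$ \emph{suspect} if the $k'$ columns starting there form, with some strip, a box whose environment is in $\cA_r$. The set $\Sigma$ of suspect columns is a function of $\omega'$. By \eqref{eq:Ar}, the original environment $\omega$ has no such box, except with probability at most $Jme^{-r\cC/2}=o(1)$. When it has none, each such box of $\omega'$ meets an inserted group, and so $|\Sigma|\le2Mk'$. In all cases $|\Sigma|\le CN$.

The list $\mathbf c$ is determined by the first columns of the $M$ groups. Let $M'$ be the number of these columns that are not suspect. By \eqref{eq:Ar}, $\bbE M'=o(M)$. We describe $\mathbf c$ by giving $M'$, these $M'$ columns, and a subset of $\Sigma$ with $M-M'$ elements. This yields
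\[
\Ent(\mathbf c|\omega')\le\log(M+1)+\bbE[M']\log(CN)+M\,\bbE\log\big(e(1+|\Sigma|/M)\big)=o(U).
\]
Together with \eqref{eq:chain} and \eqref{eq:ent1}, this is the second bound in \eqref{eq:goal}. \qed

\section{Strong disorder: proof of Theorem~\ref{thm:strong}}\label{sec:strong}

We show that an environment biased by the partition function can be distinguished from a typical one, with an exponentially small probability of missing the bias. In this section rows and columns are indexed by $\bbZ$, and $\bar\tf>0$.

\subsection{The size-biased environment}
Let $P_{a,b}$ be the law on sets $\sigma=\{t_0,\dots,t_l\}$ given by the terms of \eqref{eq:barZ}. A \emph{gap} is an interval between consecutive points of $\sigma$. Define
\begin{equation}\label{eq:rho}
\rho_i:=\Big(1+e^{-V_i}\sum_{b>i}\frac{e^{V_b}}{\bar Z_{i,b}}\Big)^{-1}.
\end{equation}
The following lemma is proved in Appendix~\ref{app}.

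\begin{lemma}\label{lem:1d}
Almost surely, $\rho_i>0$ for all $i$, and $P_{a,b}$ converges as $a\to-\infty$, $b\to\infty$ to a shift-covariant law $P^{\hgo}$ on doubly infinite subsets of $\bbZ$. It has the following properties.
\begin{enumerate}
\item[(i)] $P^{\hgo}(i\in\sigma\,|\,\sigma\cap(-\infty,i))\ge\rho_i$. Given $a,b\in\sigma$, the set $\sigma\cap[a,b]$ has law $P_{a,b}$.
\item[(ii)] Given $\sigma\cap(-\infty,0]$, the law of the gaps ending after $d$ is within total variation distance $\eps_d$ of a law that depends only on $(\hgo_i)_{i\ge1}$. Here $\eps_d$ is a function of $(\hgo_i)_{i\ge1}$, and $\bbE\eps_d\le Ce^{-c\sqrt d}$. The mirror image of this statement also holds.
\item[(iii)] Under $\bbE P^{\hgo}$, the length of the gap ending at $0$ (zero if $0\notin\sigma$) has all moments.
\end{enumerate}
\end{lemma}

We now define a law $\tP^{\hgo}$. Sample $\sigma$ from $P^{\hgo}$. Independently for each gap, of length $a$ and ending at $i$, sample an integer $b_i\ge1$ with law $K(a+\cdot)/\bar K(a)$, and attach $b_i$ independent columns to the gap. A column consists of a variable $\bgo_j$ and all the $\xi_{(\cdot,j)}$. These columns have their usual law, except for the last one, which has density $e^{\eta_{(i,j)}-V_i}$. Put $b_i=0$ for $i\notin\sigma$. Concatenate the columns so that those attached at $i$ occupy $(c_{i-1},c_i]$, where $c_0=0$ and $c_i-c_{i-1}=b_i$. Let $\tP$ be the average of $\tP^{\hgo}$ over $\hgo$.

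Expanding the partition function and using Lemma~\ref{lem:1d}(i), we get, for any event $A$ depending on the box $(N,m)$,
\begin{equation}\label{eq:sb}
\bar\bbE[Z_{(N,m)}\ind_A]=\bar Z_{0,N}\,\tP^{\hgo}(A,\,c_N=m\,|\,0,N\in\sigma)\le\frac{\bar Z_{0,N}}{\rho_0\rho_N}\,\tP^{\hgo}(A,\,c_N=m).
\end{equation}

Let $X_0$ be a bounded function of $\hgo_0$, the gap ending at $0$ and its columns, and let $X_i$ be its translates. Apply Lemma~\ref{lem:1d}(ii) and its mirror image at $\lfloor d/2\rfloor$. The two approximating laws depend on disjoint parts of $\hgo$, so $|\mathrm{Cov}_{\tP}(X_0,X_d)|\le C\|X_0\|_\infty^2e^{-c\sqrt d}$. Hence
\begin{equation}\label{eq:var}
\mathrm{Var}_{\tP}(X_1+\dots+X_n)\le Cn\|X_0\|_\infty^2 .
\end{equation}

Fix $p\in(1,2]$ with $p<1+\alpha$. Since $\sum_bb^pK(a+b)\le Ca^p\bar K(a)$, Lemma~\ref{lem:1d}(iii) gives $\tE b_0^p<\infty$. Let $\gamma_*:=\tE b_0>0$ and $\kappa:=(p-1)/8$. Truncating the $b_i$ at $n^{1/4}$ and using \eqref{eq:var}, we obtain $\tE|c_n-\gamma_*n|\le Cn^{1-2\kappa}$.

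For a large integer $w$, put
\[
\ell:=\lceil(\log w)^2\rceil,\qquad n:=\ell w,\qquad n':=\lfloor\tfrac32\gamma_*n\rfloor .
\]
By Markov's inequality and a union bound, the event
\[
\cL:=\big\{|c_{tw}-\gamma_*tw|\le w^{1-\kappa}\text{ for }t=0,\dots,2\ell\big\}
\]
has $\tP$-probability tending to $1$. On $\cL$ we have $c_n\le n'\le c_{2n}$.

\subsection{Detecting the bias in one box}

\begin{lemma}\label{lem:test}
There is $\delta>0$ such that, for arbitrarily large $w$, some event $\cR$ depending on the box $(n,n')$ satisfies $\bbP(\cR)\le n^{-2}$ and $\tP(\cR\cap\cL)\ge\delta$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\eta_{\bone}$ is not a function of $(\hgo_1,\bgo_1)$.}
Put $v_{\bi}:=\tanh\eta_{\bi}-\bbE[\tanh\eta_{\bi}|\hgo,\bgo]$. Given $(\hgo,\bgo)$, the covariance of $\tanh\eta_{\bi}$ and $e^{\eta_{\bi}}$ is non-negative, and it is not almost surely zero. As $\rho_0>0$, it follows that $a:=\tE[v_{(0,c_0)}\ind_{\{0\in\sigma\}}]>0$.

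Let $\mathcal T$ be the set of sites $(i,j)$ of the box with $|j-\gamma_*i|\le(\gamma_*+1)w$, and let $\cR:=\{\sum_{\bi\in\mathcal T}v_{\bi}\ge an/2\}$. Hoeffding's inequality, applied given $(\hgo,\bgo)$, yields $\bbP(\cR)\le e^{-c\ell}\le n^{-2}$.

On $\cL$, all the points $(i,c_i)$ with $i\in\sigma\cap(0,n]$ lie in $\mathcal T$. Under $\tP$, the sum of $v$ over these points has mean $an$ and variance $O(n)$, by \eqref{eq:var}. The other sites of $\mathcal T$ contribute conditionally independent centered terms, with total variance $O(nw)=o(n^2)$. So $\tP(\cR\cap\cL)\to1$.

\smallskip
From now on, $\eta_{\bone}$ is a function of $(\hgo_1,\bgo_1)$. By assumption, $e^{\eta_{\bone}-V_1}$ is not almost surely equal to $1$. Hence there is a function $v$ with $|v|\le1$ and $\bbE v(\bgo_1)=0$ such that
\[
u(\hgo_1):=\bar\bbE\big[v(\bgo_1)e^{\eta_{\bone}-V_1}\big]
\]
is not almost surely zero. Put
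\[
W(s,s'):=\sum_{s<j\le s'}v(\bgo_j),\qquad Y_i:=u(\hgo_i)\ind_{\{i\in\sigma\}},\qquad\mu:=\tE Y_0 .
\]
Given $\hgo$, $\sigma$ and the $b_i$, the variable $W(0,c_l)$ has $\tP$-mean $Y_1+\dots+Y_l$ and variance at most $c_l$. With \eqref{eq:var}, this gives
\begin{equation}\label{eq:W}
\tE\big[(W(0,c_l)-\mu l)^2\big]\le Cl .
\end{equation}

\smallskip\noindent\emph{Case 2: $\mu\ne0$.}
The event $\cR:=\{\max_{s\le n'}|W(0,s)|\ge|\mu|n/2\}$ works, by \eqref{eq:W} and Hoeffding's inequality.

\smallskip\noindent\emph{Case 3: $\mu=0$.}
Here we detect a correlation between the two strands. Since $\bar\tf>0$, we have $\bbP(V_1>0)>0$. After replacing $v$ by $-v$ if needed, both events $\{V_1>0,\,u(\hgo_1)\ge0\}$ and $\{u(\hgo_1)>0\}$ have positive probability. Mix the laws of $\hgo_1$ conditioned on these two events, giving a small positive weight to the second. We obtain a law with a bounded density $\psi$, under which $V_1$ has positive mean, $u\ge0$ almost surely, and $u>0$ with positive probability.

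The model \eqref{eq:barZ} with this new law has positive free energy. Indeed, by Jensen's inequality its free energy is at least that of a homogeneous model with positive reward, and $\bar K$ has total mass $1$.

Let $B$ be an interval of $k$ rows, with last row $i_B$. Let $\tE^B$ denote expectation when the variables $\hgo_i$, $i\in B$, have the new law. For $i\in B$,
\[
\sum_{b>i}\frac{e^{V_b}}{\bar Z_{i,b}}\le\sum_{i<b\le i_B}\frac{e^{V_b}}{\bar Z_{i,b}}+\frac1{\bar Z_{i,i_B}}\sum_{b>i_B}\frac{e^{V_b}}{\bar Z_{i_B,b}} .
\]
For each of the two laws, the series in \eqref{eq:rho} converges and $\inf_b\bar Z_{0,b}>0$, almost surely. So $1/\rho_i$ is tight, uniformly in $k$ and $i\in B$. It follows that $\tE^BY_i\ge\tE^B[u(\hgo_i)\rho_i]\ge c$ for $i\in B$, with $c>0$ independent of $k$. If $i$ is at distance $d\ge1$ from $B$, then Lemma~\ref{lem:1d}(ii) gives $|\tE^BY_i|=|\tE^BY_i-\tE Y_i|\le Ce^{-c\sqrt d}$.

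Set $a_B:=\prod_{i\in B}\psi(\hgo_i)-1$. We have shown that, for every interval $I\supset B$,
\[
\tE\Big[a_B\sum_{i\in I}Y_i\Big]=\sum_{i\in I}\tE^BY_i\ge ck-C .
\]
Fix $k$ so that the right-hand side is at least $1$, and take $w$ to be a multiple of $k$. Split $((t-1)w,tw]$ into intervals $B$ of length $k$, and let $A_t$ be the sum of the corresponding $a_B$. It is a sum of bounded, centered, independent variables. The variable
\[
T:=\frac1n\sum_{t=1}^\ell A_t\,W(c_{(t-1)w},c_{tw})
\]
has $\tP$-mean at least $1/k$. By H\"older's inequality and \eqref{eq:W},
\[
\|T\|_{3/2}\le w^{-1}\|A_1\|_6\,\|W(0,c_w)\|_2\le C .
\]
Hence $\tP(T\ge\frac1{2k})\ge2\delta$ for some $\delta>0$ independent of $w$.

Let $\cR$ be the event that $\sum_{t=1}^\ell A_tW(s_{t-1},s_t)\ge n/(2k)$ for some integers $s_0,\dots,s_\ell\ge0$ with $|s_t-\gamma_*tw|\le w^{1-\kappa}$. Then $\tP(\cR\cap\cL)\ge\delta$ for large $w$.

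We finally bound $\bbP(\cR)$. By Hoeffding's inequality, outside an event of probability $e^{-w^c}$, we have $|A_t|\le w^{1/2+\kappa/8}$ for all $t\le\ell$, and $|W(s,s')|\le w^{1/2-\kappa/4}$ for all $0\le s<s'\le n'$ with $s'-s\le2w^{1-\kappa}$. Replacing each $s_t$ by $\lfloor\gamma_*tw\rfloor$ then changes the sum by $o(n)$. For this deterministic choice, the $\ell$ variables $A_tW(s_{t-1},s_t)/w$ are independent and centered under $\bbP$. Each is a product of two uniformly sub-Gaussian variables. Bernstein's inequality gives $\bbP(\cR)\le e^{-w^c}+e^{-c\ell}\le n^{-2}$.
\end{proof}

\subsection{Conclusion of the proof}
Fix $\gamma$, and then a large $w$ as in Lemma~\ref{lem:test}. Let $N=3nJ$ and $m=\lfloor\gamma N\rfloor$, with $J\to\infty$. For $j\le J$, let $G_j$ be the event $\cR\cap\cL$ translated to the origin $(i_j,c_{i_j})$, where $i_j=(3j-2)n$. Given $\hgo$, it depends only on the gaps ending in $(i_j,3jn]$ and their columns.

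By Lemma~\ref{lem:1d}(ii), the $\tP^{\hgo}$-probability of $G_j$ given $\ind_{G_1},\dots,\ind_{G_{j-1}}$ is at least
\[
\pi_j:=\tP^{\hgo}(G_j)-2\eps_n^{(j)},
\]
where $\eps_n^{(j)}$ is $\eps_n$ translated by $3(j-1)n$. The sequence $(\pi_j)$ is stationary and ergodic, with mean at least $0.9\,\delta$ if $w$ is large. So almost surely, for large $J$,
\[
\tE^{\hgo}\exp\Big(-\sum_j\ind_{G_j}\Big)\le\exp\Big(-(1-e^{-1})\sum_j\pi_j\Big)\le e^{-\delta J/2}.
\]
Hence fewer than $l:=\lceil\delta J/4\rceil$ of the events $G_j$ occur with $\tP^{\hgo}$-probability at most $e^{-\delta J/4}$.

Let $A^c$ be the event that the box $(N,m)$ contains $l$ translates of the box $(n,n')$ that satisfy $\cR$, start at distinct rows $i_j$, and have disjoint and increasing ranges of columns. Such boxes are independent under $\bbP$. Thus
\[
\bbP(A^c)\le2^J\binom ml n^{-2l}\le(C_{\gamma,\delta}/n)^l ,
\]
which tends to $0$ if $w$ was chosen large enough. On the other hand, if $c_N=m$ and $l$ of the events $G_j$ occur, then $A^c$ occurs. By \eqref{eq:sb},
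\[
\bar\bbE[Z_{(N,m)}\ind_A]\le(\rho_0\rho_N)^{-1}\,\bar Z_{0,N}\,e^{-\delta J/4}.
\]
The variables $(\rho_0\rho_N)^{-1}$ are tight. By Markov's inequality, $Z_{(N,m)}\le\bar Z_{0,N}e^{-\delta J/8}$ with probability tending to $1$. Therefore $\tf_\gamma\le\bar\tf-\delta/(24n)$. \qed

\section{Absence of condensation: the size of the loops}\label{sec:loops}

We prove Theorem~\ref{thm:loops} by descending through finitely many scales. We work on the event of Lemma~\ref{lem:conc}, and write $\min(\bv)$ for the smaller coordinate of $\bv$. Say that $\btau$ is \emph{$(D,\Gamma)$-regular} if, for all $\bp\prec\bq$ in $\btau$,
\[
\|\bq-\bp\|\le\Gamma\big(\min(\bq-\bp)+D\big),\qquad\text{and}\qquad\|\bq-\bp\|\le\Gamma D\ \text{ if $\bp,\bq$ are consecutive}.
\]
For large $n$, every path is $(n,\Gamma_0)$-regular with $\Gamma_0:=2(1+\gamma+1/\gamma)$.

\begin{lemma}\label{lem:step}
For $\Gamma\ge\Gamma_0$ there is $\Gamma'\ge\Gamma$ with the following property. Let $\zeta\in(0,1]$, $D=n^\zeta$ and $D'=D^{9/10}$. For large $n$, the $\bP_{\bn}^\omega$-probability that $\btau$ is $(D,\Gamma)$-regular but not $(D',\Gamma')$-regular is at most $e^{-D'/2}$.
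\end{lemma}

\begin{proof}
Call $\ba\prec\bb$ \emph{admissible} if $\|\bb-\ba\|\le3\Gamma D$ and the ratio of the coordinates of $\bb-\ba$ lies in $[\frac1{2\Gamma},2\Gamma]$. For such a pair, let $\nu$ be a linear form with $\nu\ge g$ and $\nu(\bb-\ba)=g(\bb-\ba)$. By concavity, both coefficients of $\nu$ are at least
\[
c_\Gamma:=\min\big\{g(2\Gamma+1,1)-g(2\Gamma,1),\ g(1,2\Gamma+1)-g(1,2\Gamma)\big\}.
\]
Theorem~\ref{thm:main}, applied to each strand, shows that $c_\Gamma>0$.

Let $\bp\prec\bq$ lie between $\ba$ and $\bb$, where $\bp=\ba$ and $\bq=\bb$ are allowed, and put $\bv=\bq-\bp$. We have $g(\bp-\ba)+g(\bb-\bq)-g(\bb-\ba)\le-\nu(\bv)$. So Lemmas~\ref{lem:conc} and~\ref{lem:rate}, together with \eqref{eq:g}, give
\[
\bP^\omega_{\bn}(\ba,\bp,\bq,\bb\in\btau)\le\frac{Z_{\ba,\bp}Z_{\bp,\bq}Z_{\bq,\bb}}{Z_{\ba,\bb}}\le\exp\big(-c_\Gamma\|\bv\|+h_+\min(\bv)+C_\Gamma D^{5/6}\big).
\]
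If we also require $\bp$ and $\bq$ to be consecutive, then $Z_{\bp,\bq}$ is replaced by $K(\|\bv\|)e^{\eta_{\bq}}$, and the term $h_+\min(\bv)$ disappears. There are $O(n^8)$ quadruples. Hence, outside an event of probability $e^{-D'/2}$, all $\bp\prec\bq$ in $\btau$ that lie between an admissible pair of points of $\btau$ satisfy
\begin{equation}\label{eq:reg}
c_\Gamma\|\bv\|\le h_+\min(\bv)+D',\qquad\text{and}\qquad c_\Gamma\|\bv\|\le D'\ \text{ if they are consecutive}.
\end{equation}

Now let $\btau$ be $(D,\Gamma)$-regular, and take $\bp\prec\bq$ in $\btau$. If $\|\bv\|\ge2\Gamma D$, then the two points are not consecutive, and regularity gives $\|\bv\|\le2\Gamma\min(\bv)$. Otherwise, extend the stretch from $\bp$ to $\bq$ one loop at a time, until its size reaches $2\Gamma D$ or it is the whole path. Its size is then at most $3\Gamma D$, and its endpoints are admissible, by the previous case or by the choice of $\Gamma_0$. So \eqref{eq:reg} applies. We may take $\Gamma'=\max(2\Gamma,(1+h_+)/c_\Gamma)$.
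\end{proof}

Apply the lemma repeatedly, starting from $\zeta=1$, until the exponent falls to a value $\zeta\in[\frac9{10}\eps,\eps)$. For some $\Gamma$, the path is then $(n^\zeta,\Gamma)$-regular except with probability at most $Ce^{-n^\zeta/2}\le\exp(-n^{\eps/2})$. For large $n$ this implies (i), and (ii) with the constant $2\Gamma$. \qed

\section{Complementary strands: proof of Theorem~\ref{thm:comp}}\label{sec:comp}

Each variable $\hgo_i$ affects at most two points of a path, and $f$ is bounded. So the logarithm of the total weight of any fixed family of paths is sub-Gaussian, with variance proxy $Cn$. It therefore suffices to study expectations. By superadditivity, $\frac1n\bbE\log Z^\circ_{(n,n)}$ converges to its supremum, which we call $\tf_1^\circ$. Let $\Phi$ be the right-hand side of \eqref{eq:comp}, and write $m=m(n)$. We use the following observation: if the row indices and the column indices of a box are disjoint sets of integers, then its environment has the same law as in the independent model.

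\smallskip\noindent\emph{Lower bound.}
Fix $t<1$ and $k$ large, and let $\bv=(\lfloor(1-t)k\rfloor,\lfloor(\gamma-t)k\rfloor)$. Consider the paths that visit $(\lfloor tn\rfloor,\lfloor tn\rfloor)$, jump by $(1,\bv^{(1)}+1)$, cross as many successive translates of the box $\bv$ as possible, and end with one jump. Since $\bv^{(2)}\ge\bv^{(1)}$, the observation applies to each of these boxes, and each contributes $z(\bv)$ on average. Letting $n\to\infty$ and then $k\to\infty$, we obtain the lower bound $t\tf^\circ_1+g(1-t,\gamma-t)$. By continuity in $t$, $\liminf\frac1n\bbE\log Z^\circ_{(n,m)}\ge\Phi$.

\smallskip\noindent\emph{Upper bound.}
Fix $k$. After adding a last jump of bounded size, we may assume that $n=Jk$. For a given skeleton, let $j$ be the last non-empty strip whose box in \eqref{eq:piece} has a row index equal to a column index. Put $j=0$ if there is none. Classify the paths according to $j$ and to the points $\bp_l$, $l\ge j-1$. There are at most $k^{CJ}$ classes.

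If $j\ge1$, then $\bp_{j-1}\prec(jk,jk)$ and $\bp_j^{(2)}>(j-1)k$. So the part before $\bp_{j-1}$ has weight at most $n^CZ^\circ_{(jk,jk)}$, and strip $j$ has weight at most $e^{Ck}$. By the observation, the weight of a strip $l>j$ has expected logarithm at most $g(\bv_l)+C$. Since $g$ is superadditive and non-decreasing, the weight of the class has expected logarithm at most
\[
jk\,\tf_1^\circ+g\big(n-jk,\,m-(j-1)k\big)+C(J+k+\log n)\le n\Phi+Cn/k+o(n).
\]
The sub-Gaussian bound on the maximum over the classes gives
\[
\bbE\log Z^\circ_{(n,m)}\le n\Phi+Cn\sqrt{(\log k)/k}+o(n).
\]
Letting $k\to\infty$ proves the convergence and \eqref{eq:comp}.

\smallskip\noindent\emph{The two regimes.}
We have $g(1-t,\gamma-t)\le(1-t)\tf_\infty$. If $\tf_1^\circ\ge\tf_\infty$, then $t=1$ is optimal for every $\gamma$. If $\tf_1^\circ<\tf_\infty$, then $\tf_\infty>0$, and Theorem~\ref{thm:main} gives $\tf_s<\tf_\infty$ for all finite $s$. Hence $\tf_\gamma\le\tf^\circ_\gamma<\tf_\infty$ for all $\gamma\ge1$. By \eqref{eq:comp}, the function $\gamma\mapsto\tf^\circ_\gamma$ is concave and non-decreasing. It does not attain its supremum $\tf_\infty$, so it is strictly increasing. \qed

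\appendix
\section{Loss of memory in the half-annealed model}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:1d}]
Let $a<i<b$, and condition $P_{a,b}$ on $\sigma\cap[a,i)$, whose last point we call $t$. The next point is $s\in[i,b]$ with probability proportional to $\bar K(s-t)e^{V_s}\bar Z_{s,b}$. The function $\bar K$ is decreasing, and $\bar Z_{i,b}\ge\bar Z_{i,s}\bar Z_{s,b}$. Hence
\begin{equation}\label{eq:hazard}
P_{a,b}\big(i\in\sigma\,\big|\,\sigma\cap[a,i)\big)\ge\rho_i .
\end{equation}
So two independent sets that satisfy \eqref{eq:hazard} have a common point in $[1,d]$, except with probability at most
\[
\eps_d:=\prod_{i=1}^d(1-\rho_i^2).
\]

To bound $\bbE\eps_d$, choose $n_1$ with $\bbE\log\bar Z_{0,n_1}>0$. Superadditivity over blocks of length $n_1$ and the exponential Markov inequality give
\[
\bbP\big(e^{V_b-V_0}/\bar Z_{0,b}>e^{-cb}\big)\le Ce^{-cb}.
\]
In particular $\rho_0>0$ almost surely. Let $l=\lfloor\sqrt d\rfloor$, with $d$ large. Outside an event of probability $Cde^{-cl}$, the terms $b\ge i+l$ contribute at most $1$ to $1/\rho_i$, for all $i\in[1,d]$. The remaining parts of $1/\rho_i$ are i.i.d.\ for $i\in l\bbZ$. Each is below a fixed constant with probability at least $\frac12$. Therefore $\bbE\eps_d\le Ce^{-c\sqrt d}$.

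Take independent samples from $P_{a,b}$ and $P_{a',b'}$, where both intervals contain $[-2d-1,2d+1]$. They have common points in both $[-2d,-d)$ and $(d,2d]$, except with a probability bounded by two translates of $\eps_d$. This bound tends to $0$ almost surely. Given the two outermost such points, the samples have the same law between them. So $P_{a,b}$ converges to a shift-covariant law $P^{\hgo}$. In the same way, $P_{t,b}$ converges as $b\to\infty$ to a law $P_{t,\infty}$ that depends only on $(\hgo_i)_{i>t}$.

The bound \eqref{eq:hazard} and the Markov property pass to the limit, which gives (i). In particular, given $t\in\sigma$ and the points before $t$, the rest of $\sigma$ has law $P_{t,\infty}$. For (ii), run the conditioned process and an independent sample of $P_{0,\infty}$, and let them coincide after their first common point in $[1,d]$. The mirror statements hold because $P_{a,b}$ is covariant under reflection. The bound \eqref{eq:hazard} and its mirror image show that $\sigma$ is doubly infinite. They also show that the gap ending at $0$ is longer than $d$ with averaged probability at most $\bbE\eps_d$, which gives (iii).
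\end{proof}

\end{document}
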